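\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\rate}{\operatorname{rate}}

\title{\textbf{Global entropy-bounded solutions to the vacuum free boundary
problem for a viscous heat-conducting gas}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve globally in time, for arbitrarily large $H^1$ data, the
one-dimensional free boundary problem for a viscous heat-conducting ideal gas
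whose density and temperature vanish on the boundary. The entropy is bounded
exactly under the physical vacuum condition. The gas expands by a finite amount
and comes to rest, and its temperature converges in relative error to an
asymptotic profile.
\end{abstract}

\section{Introduction}

Let $\gamma>1$, let $\mu,\kappa,R$ be positive constants, and put
$c_v=R/(\gamma-1)$. We study the Navier--Stokes--Fourier system
\be\label{eq:euler}
\begin{cases}
\rho_t+(\rho u)_x=0,\\
\rho(u_t+uu_x)=(\mu u_x-R\rho\theta)_x,\\
c_v\rho(\theta_t+u\theta_x)=\kappa\theta_{xx}+(\mu u_x-R\rho\theta)u_x
\end{cases}
\ee
in an interval $\Omega(t)$ surrounded by vacuum. The endpoints of $\Omega(t)$
move with the gas, and
\be\label{eq:bc}
\mu u_x-R\rho\theta=0,\qquad\theta=0\qquad\mbox{on }\partial\Omega(t).
\ee
Initially $\Omega(0)=I:=(0,1)$ and $(\rho,u,\theta)=(m,v_0,\theta_0)$, where $m$
is a measurable function such that
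\be\label{eq:m}
\Lambda^{-1}d^\alpha\le m\le\Lambda d^\alpha,\qquad d(y):=y(1-y),
\ee
for some $\alpha\ge0$ and $\Lambda\ge1$. Up to constants, the entropy is
\[
S=\log(\theta\rho^{1-\gamma}).
\]
Thus, when $\alpha>0$, the condition $\theta=0$ in \eqref{eq:bc} is necessary
for $S$ to be bounded. The case $\alpha=1/(\gamma-1)$ is called a physical
vacuum.

We work in the Lagrangian variable $y\in I$. Let $v$ be the velocity and $J$ the
derivative of the flow map, so that $\rho=m/J$. Taking $\mu t$, $u/\mu$ and
$R\theta/\mu^2$ as the new time, velocity and temperature, we arrive at
\be\label{eq:main}
J_t=v_y,\qquad mv_t=\sigma_y,\qquad m\theta_t=kq_y+a\sigma v_y,
\ee
where $a=\gamma-1$, $k=\kappa/(c_v\mu)$, and
\[
\sigma=\frac{v_y-m\theta}{J},\qquad q=\frac{\theta_y}{J}.
\]
The boundary and initial conditions become
\be\label{eq:data}
\sigma=\theta=0\quad\mbox{on }\partial I,\qquad
(J,v,\theta)|_{t=0}=(1,v_0,\theta_0).
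\ee
After a Galilean transformation we may, and always will, assume that
$\int_Imv_0=0$. A \emph{strong solution} on $[0,T]$ is a triple satisfying
\eqref{eq:main}--\eqref{eq:data} with $\inf J>0$ and
\begin{gather*}
J\in C([0,T];L^\infty),\qquad v\in C([0,T];H^1),\qquad
\theta\in C([0,T];H^1_0),\\
\sqrt m\,v_t,\ \sqrt m\,\theta_t\in L^2(0,T;L^2),\qquad
\sigma\in L^2(0,T;H^1_0),\qquad q\in L^2(0,T;H^1).
\end{gather*}

Away from vacuum, the large data theory of \eqref{eq:euler} goes back to
Kazhikhov--Shelukhin \cite{KS} for fixed walls and to Kazhikhov \cite{K} for
stress-free ends. Li \cite{Li} removed the positive lower bound on the density
in the case of fixed walls. For isentropic flows, global solutions of the vacuum
free boundary problem were obtained by Luo--Xin--Yang \cite{LXY}; see also Zeng
\cite{Z}.

Keeping the entropy bounded near vacuum is more delicate. Xin \cite{X} proved
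that smooth entropy-bounded solutions of the Cauchy problem with compactly
supported density break down in finite time if $\kappa=0$, and Cho--Jin
\cite{CJ} treated $\kappa>0$. Li--Wang--Xin \cite{LWX} showed that such
solutions fail to exist in inhomogeneous Sobolev spaces even for a short time.
On the other hand, when the vacuum lies at infinity, Li--Xin \cite{LX}
constructed global large solutions of \eqref{eq:euler} with bounded entropy, for
densities decaying no faster than $|x|^{-2}$.

For a gas filling a bounded region, one is therefore led to the free boundary
problem \eqref{eq:euler}--\eqref{eq:m}. Liu--Yuan \cite{LY1} solved its
three-dimensional version for a short time and for smooth compatible data, with
bounded entropy in the case of a physical vacuum; see also
Chen--Huang--Wang--Wei \cite{CHWW}. In \cite{LY3}, Liu and Yuan proved that a
classical spherically symmetric solution has bounded entropy if and only if
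$\alpha=1/(\gamma-1)$. The large time dynamics of entropy-bounded flows with a
free boundary is the stated aim of their paper \cite{LY2}, which constructs
global solutions in the absence of heat conduction and bulk viscosity. For the
heat-conducting problem, to our knowledge, global existence with bounded entropy
has remained open even in one dimension.

There are two difficulties. First, $e^S$ is a quotient of two functions that
vanish on the boundary, so the temperature has to be compared with $d$ from both
sides. Secondly, the entropy inequality, on which the classical large data
theory rests, is unavailable because the entropy flux $\theta_x/\theta$ is
infinite on the boundary. Nothing confines the gas, and heat conduction becomes
less effective as it expands.

We settle the one-dimensional problem for all data and determine the large time
behavior of its solutions.

\begin{thm}\label{thm:main}
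Let $\gamma>1$ and $k>0$, and assume \eqref{eq:m}. For every $v_0\in H^1(I)$ and
every nonnegative $\theta_0\in H^1_0(I)$, the problem
\eqref{eq:main}--\eqref{eq:data} has a unique global strong solution. There are
$C,\varepsilon>0$ and $J_\infty\in L^\infty(I)$ such that, for all $t\ge0$,
\[
C^{-1}\le J\le C,\qquad
\|J-J_\infty\|_{L^\infty}+\|v\|_{H^1}+\|\theta\|_{H^1}\le Ce^{-\varepsilon t}.
\]
The length $\int_IJ$ of $\Omega(t)$ has a bound that depends on $(v_0,\theta_0)$
only through an upper bound for the initial energy.
\end{thm}

\begin{thm}\label{thm:entropy}
Assume in addition that $(v_0,\theta_0)\ne(0,0)$. Then there are $\lambda>0$,
$\ell\in\{0,1\}$ and a function $\Theta$, with $\Theta/d$ bounded between two
positive constants, such that
\be\label{eq:relative}
\lim_{t\to\infty}\Big\|\frac{\theta(\cdot,t)}{t^\ell e^{-\lambda t}\Theta}-1
\Big\|_{L^\infty(I)}=0.
\ee
\begin{itemize}
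\item If $\alpha=1/(\gamma-1)$, then $S$ is bounded on $I\times[\delta,T]$ for
all $0<\delta<T<\infty$, and on $I\times[0,T]$ if it is bounded initially. As
$t\to\infty$, $S+\lambda t-\ell\log t$ converges uniformly to a bounded
function. If $m/d^\alpha$ is H\"older continuous on $\overline I$, then $S$ is
H\"older continuous on $\overline I\times[\delta,T]$.
\item If $\alpha\ne1/(\gamma-1)$, then $S(\cdot,t)$ is unbounded for every
$t>0$.
\end{itemize}
\end{thm}

Let us comment on these results.

(i) No smallness, no compatibility condition on $v_0$ and no continuity of $m$
are required. Our solutions are also plane symmetric solutions of the
three-dimensional problem on $\mathbb T^2\times(0,1)$, the reference domain of
\cite{LY1}. Large data without this symmetry, and temperature dependent
transport coefficients, are not treated here.

(ii) The finite expansion is caused by the cold boundary. With insulated
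stress-free ends and positive density, the length grows linearly in time, by
Nagasawa \cite{N1,N2}. It is also unbounded for isentropic flows \cite{LXY}.

(iii) Let $\lambda_1$ be the first Dirichlet eigenvalue of
$-km^{-1}\partial_y(J_\infty^{-1}\partial_y)$. Either $\lambda=\lambda_1$ and
$\Theta$ is a first eigenfunction, or viscous heating dominates and
$\lambda=2\nu<\lambda_1$, where $\nu$ is a positive Neumann eigenvalue of
$-m^{-1}\partial_y(J_\infty^{-1}\partial_y)$. The value $\ell=1$ occurs only at
a resonance $2\nu=\lambda_1$.

(iv) The representation of $J$ in Section \ref{sec:uniform} is that of
Kazhikhov--Shelukhin \cite{KS}. Its use near vacuum, and the energy estimate for
$\sigma$, follow Li \cite{Li} and Li--Xin \cite{LX}. Division by a Green's
function, which turns a Dirichlet problem into an equation with two degenerate
weights and no boundary condition, was used by Jin--Xiong \cite{JX} for fast
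diffusion equations. We apply this technique in Section \ref{sec:boundary} with
a Green potential that moves with the flow. The main new estimate is Lemma
\ref{lem:length}, which bounds the expansion by means of an entropy whose
reference temperature follows the decaying energy.

Section \ref{sec:prelim} contains weighted inequalities and the local theory. In
Section \ref{sec:uniform} we derive estimates that are uniform in time. Section
\ref{sec:boundary} compares the temperature with the distance to the boundary.
The asymptotic profiles are identified in Section \ref{sec:proof}, where the
proofs of both theorems are completed.

\section{Some weighted inequalities and local solutions}\label{sec:prelim}

Integrals without limits are taken over $I$. We write $\|\cdot\|_p$ for the norm
of $L^p(I)$, $\|\cdot\|=\|\cdot\|_2$ and $\|u\|_m=\|\sqrt m\,u\|$. All constants
may depend on $\gamma,k,\alpha$ and $\Lambda$.

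\begin{lem}\label{lem:weighted}
If $u\in H^1(I)$ has a zero in $\overline I$ and $W>0$, then
\be\label{eq:poincare}
\|u\|_\infty^2\le\int W\cdot\int\frac{u_y^2}{W}.
\ee
If $\sigma\in H^1_0(I)$ and $\sigma_y=mf$, then
\be\label{eq:hardy}
\sigma^2\le C\,d\,m\,\|f\|_m^2\quad\mbox{in }I.
\ee
\end{lem}

\begin{proof}
Both follow from the Cauchy--Schwarz inequality. For the second one and
$y\le1/2$, we have $\sigma(y)^2\le\|f\|_m^2\int_0^ym$ and
$\int_0^ym\le Cd(y)m(y)$ by \eqref{eq:m}. The case $y\ge1/2$ is symmetric.
\end{proof}

The next lemma is a standard fact about linear equations.

\begin{lem}\label{lem:linear}
Let $\cV$ be $H^1(I)$ or $H_0^1(I)$. Suppose that $J$ lies between two positive
constants, $\|J_t\|_\infty\in L^2(0,T)$, $P\in H^1(0,T;L^2)$,
$f/\sqrt m\in L^2(0,T;L^2)$ and $u_0\in\cV$. Then there is a unique
$u\in C([0,T];\cV)$ with $u(0)=u_0$ and $\sqrt m\,u_t\in L^2(0,T;L^2)$ such that
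$F=(u_y-P)/J$ satisfies
\[
\int(mu_t\chi+F\chi_y)=\int f\chi\quad\mbox{for all }\chi\in\cV
\mbox{ and a.e. }t.
\]
Moreover, $\int JF^2$ is absolutely continuous, and
\be\label{eq:linear}
\frac12\ddt\int JF^2+\|u_t\|_m^2=\int\Big(fu_t-P_tF-\frac12J_tF^2\Big).
\ee
\end{lem}

\begin{proof}
Galerkin approximations satisfy \eqref{eq:linear}, as one sees by testing with
$u_t$. Gronwall's inequality then bounds $F$ in $L^\infty L^2$ and
$\sqrt m\,u_t$ in $L^2L^2$. Since $\|u\|_m+\|u_y\|$ is an equivalent norm on
$H^1$, a weak limit is a solution that is weakly continuous in $\cV$. Testing
with $u$ gives uniqueness.

Test the equations at the times $t_0$ and $t_1=t_0+h$ with $u(t_1)-u(t_0)$, add
them, and use
\[
(F_1+F_0)(J_1F_1-J_0F_0)=J_1F_1^2-J_0F_0^2+(J_1-J_0)F_0F_1,
\]
where the subscripts indicate the time. Dividing by $2h$ and letting $h\to0$, we
obtain \eqref{eq:linear} in the sense of distributions. Hence $\int JF^2$ agrees
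a.e.\ with an absolutely continuous function. It is lower semicontinuous by weak
continuity. It is upper semicontinuous from the right because the Galerkin
scheme can be restarted at any time. The two functions therefore agree
everywhere (for $t=T$, extend the data), and $u$ is strongly continuous.
\end{proof}

Note that $F\in L^2(0,T;H^1)$, and that $F=0$ on $\partial I$ if $\cV=H^1$. For
the equations $m\theta_t=kq_y+f$ and $mv_t=\sigma_y$, the identity
\eqref{eq:linear} reads
\begin{align}
\frac k2\ddt\int Jq^2+\|\theta_t\|_m^2
&=\int\Big(f\theta_t-\frac k2J_tq^2\Big),\label{eq:id-q}\\
\frac12\ddt\int J\sigma^2+\|v_t\|_m^2
&=-\int\Big(m\theta_t\sigma+\frac12J_t\sigma^2\Big).\label{eq:id-s}
\end{align}

\begin{prop}\label{prop:local}
Let $J_0>0$, and suppose that
$\|J_0\|_\infty+\|1/J_0\|_\infty+\|v_0\|_{H^1}+\|\theta_0\|_{H^1_0}\le M$. Then
\eqref{eq:main}--\eqref{eq:data}, with $J|_{t=0}=J_0$, has a unique strong
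solution on an interval $[0,T]$, where $T=T(M)>0$.
\end{prop}

\begin{proof}
For $K\ge1$ and $\sqrt TK\le\min\{1,\frac12\inf J_0\}$, let $\cK$ be the set of
pairs $(J,f)$ with
\[
J|_{t=0}=J_0,\qquad
\int_0^T\big(\|J_t\|_\infty^2+\|f/\sqrt m\|^2\big)\ud t\le K^2.
\]
Given $(J,f)\in\cK$, use Lemma \ref{lem:linear} to solve first
$m\theta_t=kq_y+f$ and then $mv_t=\sigma_y$, with the boundary and initial
values of $\theta$ and $v$ as in \eqref{eq:data}. Put
$\hat J=J_0+\int_0^tv_y$ and $\hat f=a\sigma v_y$. With $C=C(M)$, the identities
\eqref{eq:id-q} and \eqref{eq:id-s} give successively
\begin{gather*}
\sup_t\|\theta_y\|^2+\int_0^T\|\theta_t\|_m^2\le CK^2,\\
\sup_t\big(\|\theta\|_m^2+\|\sigma\|^2\big)+\int_0^T\|v_t\|_m^2
\le C(1+TK^2)\le C.
\end{gather*}
Since $v_y=J\sigma+m\theta$, it follows from \eqref{eq:hardy} that
$\sup_t\|v_y\|\le C$, $\int_0^T\|v_y\|_\infty^2\le C$ and
$\int_0^T\|\hat f/\sqrt m\|^2\le C$. Thus $(\hat J,\hat f)\in\cK$ if $K$ is
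large. Fix such a $K$.

Let $\Delta$ denote the difference of the quantities associated with two
elements of $\cK$. By weak lower semicontinuity, $\cK$ is complete for the
distance
\[
D=\sup_t\|\Delta J\|+\Big(\int_0^T\|\Delta f\|_1^2\Big)^{1/2}.
\]
As $q$ and $\sigma$ are bounded in $L^\infty L^2\cap L^2H^1$, we have
$\int_0^T(\|q\|_\infty^2+\|\sigma\|_\infty^2)\le C\sqrt T$. Also,
\be\label{eq:differences}
J_1\Delta q=\Delta\theta_y-q_2\Delta J,\qquad
J_1\Delta\sigma=\Delta v_y-m\Delta\theta-\sigma_2\Delta J.
\ee
Testing the two equations for the differences with $\Delta\theta$ and
$\Delta v$, we find $\sup_t\|\Delta\theta\|_m^2\le CD^2$, and then
\[
\int_0^T\big(\|\Delta v_y\|^2+\|\Delta\sigma\|^2\big)
\le C\int_0^T\big(\|\Delta\theta\|_m^2+\|\sigma_2\|_\infty^2\|\Delta J\|^2\big)
\le C\sqrt TD^2.
\]
The distance between the images is therefore at most $CT^{1/4}D$. For small $T$
there is a unique fixed point, and it gives a strong solution. Conversely, every
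strong solution gives a fixed point for large $K$ and small $T$. This proves
uniqueness.
\end{proof}

Since $\sigma v_y=J\sigma^2+m\sigma\theta$, the equation for the temperature can
be written as
\be\label{eq:L}
\cL\theta=aJ\sigma^2,\qquad\cL u:=mu_t-k(u_y/J)_y-a\sigma mu.
\ee
The operator $\cL$ obeys the following comparison principle.

\begin{lem}\label{lem:comparison}
Let $I'\subset I$ be an interval. Suppose that $u\in C([t_1,t_2];H^1(I'))$,
$\sqrt m\,u_t\in L^2L^2$ and $u_y/J\in L^2H^1$. If $u\le0$ on the parabolic
boundary of $I'\times(t_1,t_2)$ and $\cL u\le0$ a.e.\ on $\{u>0\}$, then
$u\le0$.
\end{lem}

\begin{proof}
Multiplication by $u^+$ gives
$\ddt\|u^+\|_m^2\le2a\|\sigma\|_\infty\|u^+\|_m^2$, and $\|\sigma\|_\infty$ is
integrable in time.
\end{proof}

In particular, $\theta\ge0$ whenever $\theta_0\ge0$.

\section{Uniform estimates for large data}\label{sec:uniform}

From now on, $(J,v,\theta)$ is the strong solution with the data of Theorem
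\ref{thm:main}, and $[0,T^*)$ is its maximal interval of existence. Set
\[
n(t)=\|v_y\|+\|\theta_y\|,\qquad b(t)=\|\theta_y\|+n(t)^2.
\]
This section is devoted to the following result.

\begin{thm}\label{thm:uniform}
We have $T^*=\infty$. There are $C,\varepsilon>0$, depending on the data, such
that $C^{-1}\le J\le C$,
\be\label{eq:decay}
n(t)+\int_t^\infty\big(\|J_t\|_\infty+\|\sigma\|_\infty\big)
\le Ce^{-\varepsilon t},
\ee
and, for all $t\ge s\ge0$,
\be\label{eq:propagation}
n(t)^2+\int_s^t\|v_t\|_m^2\le Cn(s)^2,\qquad
\|\theta_y(t)\|^2+\int_s^t\|\theta_t\|_m^2\le Cb(s)^2.
\ee
\end{thm}

The total energy is $E(t)=\int m(\theta+\frac a2v^2)$, and we write $E_0=E(0)$.
Until the proof of Theorem \ref{thm:uniform}, constants depend on
$(v_0,\theta_0)$ only through an upper bound for $E_0$. Since $\theta$ is
nonnegative and vanishes on $\partial I$, we have $q(0,t)\ge0\ge q(1,t)$ for
a.e.\ $t$. Hence
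\[
E'=k\big(q(1,t)-q(0,t)\big)\le0.
\]
Also, $\int mv=0$ at all times, so $v(\cdot,t)$ has a zero.

The function $B=\exp\int_0^ym(v-v_0)$ satisfies $B_t=\sigma B$ and
$|\log B|\le C$. From $J_t=J\sigma+m\theta$ we obtain
\be\label{eq:rep}
J=AB,\qquad A=1+m\int_0^t\frac\theta B\ud s.
\ee
In particular, $J\ge1/C$. Define
\[
L(t)=\int A,\qquad X(t)=\int m\log A.
\]
Then $L(0)=1$, $X(0)=0$ and
\be\label{eq:LX}
\int J\le CL,\qquad L'\le CE,\qquad 0\le X'=\int\frac{m^2\theta}J\le CE,\qquad
X\le C\log L.
\ee
The last inequality follows from $m\le C$, $A\ge1$ and Jensen's inequality.

We begin with a substitute for the entropy inequality.

\begin{lem}\label{lem:dissipation}
For $h>0$, $0<r\le1$ and $0\le t_1<t_2<T^*$,
\[
\int_{t_1}^{t_2}\!\!\int\Big(\frac{kr\,\theta_y^2}{(h+\theta)^{1+r}J}
+\frac{a\,v_y^2}{2(h+\theta)^rJ}\Big)
\le\frac{E(t_1)}{h^r}+\frac a2\int_{t_1}^{t_2}\|\theta\|_\infty^{1-r}X'.
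\]
\end{lem}

\begin{proof}
Define $\Phi$ by $\Phi(0)=0$ and $\Phi'(\theta)=1-h^r(h+\theta)^{-r}$. Then
$0\le\Phi(\theta)\le\theta$. Since $\Phi'(0)=0$, no boundary term appears in
\[
\ddt\int m\Big(\Phi(\theta)+\frac a2v^2\Big)
=-krh^r\int\frac{\theta_y^2}{(h+\theta)^{1+r}J}
-ah^r\int\frac{\sigma v_y}{(h+\theta)^r}.
\]
It remains to use
\be\label{eq:work}
\sigma v_y\ge\frac{v_y^2-m^2\theta^2}{2J},
\ee
the bound $\theta(h+\theta)^{-r}\le\|\theta\|_\infty^{1-r}$, and the formula for
$X'$.
\end{proof}

The error term in Lemma \ref{lem:dissipation} measures the expansion of the gas.
We absorb it by taking $h$ to be a small fraction of the current energy.

\begin{lem}\label{lem:length}
On $[0,T^*)$, we have $L\le C$, $X\le C$ and $E\le Ce^{-ct}$ for some $c>0$.
\end{lem}

\begin{proof}
We may assume $E_0>0$. For $h>0$, let
\[
D_h=\int\Big(\frac{\theta_y^2}{(h+\theta)^2J}+\frac{v_y^2}{(h+\theta)J}\Big),
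\qquad z=D_h\int J.
\]
Applying \eqref{eq:poincare} to $\log(1+\theta/h)$ and to $v$, we get
\[
h+\|\theta\|_\infty\le he^{\sqrt z},\qquad
\|v\|_\infty^2\le(h+\|\theta\|_\infty)z.
\]
Consequently, $E\le Che^{\sqrt z}(1+z)\le C_1he^{2\sqrt z}$, and so
\be\label{eq:coercive}
D_h\ge\frac cL\log^2\frac E{C_1h}\quad\mbox{whenever }E\ge C_1h.
\ee
Fix $t<T^*$ and $M>2C_1$, and put $\omega_M=\log^2(M/(2C_1))$. Since $E$ is
nonincreasing, the sets
\[
I_j=\{s\in[0,t]:2^{-j-1}E_0<E(s)\le2^{-j}E_0\},\qquad j=0,1,2,\dots,
\]
are intervals. On $I_j$, use Lemma \ref{lem:dissipation} with $r=1$ and
$h=2^{-j}E_0/M$. Together with \eqref{eq:coercive}, it yields
\be\label{eq:stage}
\omega_M\int_{I_j}\frac{\mathrm ds}L\le C\Big(M+\int_{I_j}X'\Big),
\ee
where $C$ is independent of $j$, $t$ and $M$. Outside the union of the $I_j$,
both $E$ and $L'$ vanish on $[0,t]$. Therefore, by \eqref{eq:LX},
\[
\log L(t)\le C\sum_j2^{-j}\int_{I_j}\frac{\mathrm ds}L
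\le\frac C{\omega_M}\big(M+X(t)\big)
\le\frac{C_2}{\omega_M}\big(M+\log L(t)\big),
\]
with $C_2$ independent of $M$. Choosing $M$ such that $\omega_M\ge2C_2$, we
obtain $L\le C$, and hence $X\le C$. Now \eqref{eq:stage} shows that
$|I_j|\le C$ for all $j$ and $t$. This is the exponential decay of $E$.
\end{proof}

At this point $J$ is bounded from above only in $L^1$. This is enough to control
the viscous dissipation $V=\int v_y^2/J$.

\begin{lem}\label{lem:V}
We have $\int_0^{T^*}V\le C$.
\end{lem}

\begin{proof}
Let $r=1/(\alpha+2)$, so that $m^{-r/(1-r)}$ is integrable, and set
\[
\zeta=\int_0^t\theta\ud s,\qquad Z=1+\int_0^t\|\theta\|_\infty\ud s,\qquad
D=\int\frac{\theta_y^2}{(1+\theta)^{1+r}J}.
\]
By \eqref{eq:rep} and Lemma \ref{lem:length}, $J\le C(1+m\zeta)$ and
$\int m\zeta\le C$. Since $\zeta\le Z$, H\"older's inequality gives
\begin{align*}
\int(1+\theta)^rJ
&\le\Big(\int m(1+\theta)\Big)^r
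\Big(\int m^{-\frac r{1-r}}J^{\frac1{1-r}}\Big)^{1-r}\\
&\le C\Big(1+Z^{\frac r{1-r}}\int m\zeta\Big)^{1-r}\le CZ^r.
\end{align*}
Using \eqref{eq:poincare} with $u=\sqrt{1+\theta}-1$ and $W=(1+\theta)^rJ$, we
deduce that
\be\label{eq:Z}
Z'=\|\theta\|_\infty\le C(1+DZ^r).
\ee
As $X'$ is bounded, \eqref{eq:Z} and Young's inequality imply
\[
\frac a2\|\theta\|_\infty^{1-r}X'\le\frac{kr}2D+CX'Z^{1-r}.
\]
Lemma \ref{lem:dissipation} with $h=1$ thus gives
$\int_0^tD\le C+C\int_0^tX'Z^{1-r}$. On the other hand,
$(Z^{1-r})'\le C(1+D)$ by \eqref{eq:Z}. Hence
\[
Z(t)^{1-r}\le C(1+t)+C\int_0^tX'Z^{1-r}.
\]
Since $X\le C$, Gronwall's inequality shows that $Z^{1-r}\le C(1+t)$. Finally,
by \eqref{eq:work}, \eqref{eq:LX} and Lemma \ref{lem:length},
\[
\ddt\|v\|_m^2+V\le\|\theta\|_\infty X'\le Ce^{-ct}Z'.
\]
The right-hand side has a bounded integral because $Z$ grows at most
polynomially.
\end{proof}

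\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $Y=\|v_t\|_m^2+\int Jq^2$. By Lemmas \ref{lem:weighted} and
\ref{lem:length},
\be\label{eq:Y}
\|\sigma\|_\infty^2\le C\|v_t\|_m^2,\qquad\|\theta\|_\infty^2\le C\int Jq^2.
\ee
Substituting the equation for $\theta$ into \eqref{eq:id-s}, and testing that
equation with $\theta$, we have
\begin{align*}
\frac12\ddt\int J\sigma^2+\|v_t\|_m^2
&=k\int mqv_t-\Big(a+\frac12\Big)\int\sigma^2v_y,\\
\frac12\ddt\|\theta\|_m^2+k\int Jq^2&=a\int\theta\sigma v_y.
\end{align*}
Note that $m\le CJ$ and $\|\sigma v_y\|_1^2\le V\int J\sigma^2$. Using
\eqref{eq:Y} and Young's inequality, we see that for a large constant $K$, the
function $N=\int J\sigma^2+K\|\theta\|_m^2$ satisfies
\be\label{eq:N}
N'+Y\le CVN.
\ee
Moreover, $N\le CY$ by \eqref{eq:Y} and Lemma \ref{lem:length}. Lemma
\ref{lem:V} and Gronwall's inequality now give, for a small $\varepsilon>0$,
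\be\label{eq:expY}
\sup_{t<T^*}e^{2\varepsilon t}N+\int_0^{T^*}e^{2\varepsilon t}Y\le C.
\ee
It follows that
$\int_t^{T^*}(\|\sigma\|_\infty+\|\theta\|_\infty)\le Ce^{-\varepsilon t}$. Then
$J\le C$ by \eqref{eq:rep}. From $J_t=v_y=J\sigma+m\theta$, we obtain
$\int_t^{T^*}\|J_t\|_\infty\le Ce^{-\varepsilon t}$ and $\|v_y\|^2\le CN$.

Next, \eqref{eq:id-q} with $f=a\sigma v_y$ and \eqref{eq:hardy} yield
\be\label{eq:q}
k\ddt\int Jq^2+\|\theta_t\|_m^2\le CN\|v_t\|_m^2+C\|J_t\|_\infty\int Jq^2.
\ee
Multiplying by $e^{2\varepsilon t}$ and using \eqref{eq:expY}, we get
$\|\theta_y\|\le Ce^{-\varepsilon t}$. Thus $T^*=\infty$ by Proposition
\ref{prop:local}, and \eqref{eq:decay} holds.

Finally, integration of \eqref{eq:N} from $s$ to $t$ gives
$N(t)+\int_s^tY\le CN(s)\le Cn(s)^2$. Integration of \eqref{eq:q} then gives the
second inequality in \eqref{eq:propagation}. The first one follows as well,
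since $n$ is bounded and hence $b\le Cn$.
\end{proof}

\section{Boundary estimates for the temperature}\label{sec:boundary}

By \eqref{eq:decay}, there is $J_\infty$ with
$\|J-J_\infty\|_\infty\le Ce^{-\varepsilon t}$. Let $\lambda_1>0$ and
$\varphi>0$ be the first eigenvalue and a first eigenfunction of
\[
-k(\varphi_y/J_\infty)_y=\lambda_1m\varphi,\qquad\varphi\in H_0^1(I).
\]
Our aim in this section is to prove the following theorem.

\begin{thm}\label{thm:boundary}
Let $(v_0,\theta_0)\ne(0,0)$ and $\delta>0$. On
$\overline I\times[\delta,\infty)$, the flux $q$ is H\"older continuous,
$\sigma$ and $J_t$ are bounded, and
\be\label{eq:twosided}
C_\delta^{-1}e^{-\lambda_1t}\le\frac\theta d\le C_\delta.
\ee
If $\theta_0/d$ lies between two positive constants, then \eqref{eq:twosided}
holds for all $t\ge0$.
\end{thm}

We first prove a smoothing estimate. It is important for Section
\ref{sec:proof} that the velocity enters the bound for $q$ only quadratically.

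\begin{lem}\label{lem:smoothing}
For $0\le s<t\le s+2$,
\[
\|\sigma(t)\|_\infty\le\frac{Cn(s)}{\sqrt{t-s}},\qquad
\|q(t)\|_{H^1}\le\frac{Cb(s)}{\sqrt{t-s}},\qquad
\int_s^{s+2}(\tau-s)\|q_t\|^2\ud\tau\le Cb(s)^2.
\]
\end{lem}

\begin{proof}
For $0<h<1$, write $\Delta u=(u(\tau+h)-u(\tau))/h$. Then
\eqref{eq:differences} holds with the subscripts $1$ and $2$ standing for the
times $\tau+h$ and $\tau$, and $\|\Delta J\|\le\sup\|v_y\|\le C$. The equation
for $\theta$ and \eqref{eq:hardy} give
\be\label{eq:qH1}
\|q\|_{H^1}\le C\big(\|\theta_y\|+\|\theta_t\|_m+n\|v_t\|_m\big).
\ee
Hence, by \eqref{eq:propagation},
\[
\int_s^{s+2}\big(\|\Delta v\|_m^2+\|\sigma\|_\infty^2\big)\le Cn(s)^2,\qquad
\int_s^{s+2}\big(\|\Delta\theta\|_m^2+\|q\|_\infty^2\big)\le Cb(s)^2.
\]
Put $H=\|\Delta\sigma\|^2+\|\Delta v_y\|^2$, so that
$\|\Delta(\sigma v_y)\|_1^2\le Cn(s)^2H$. Testing the equations for $\Delta v$
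and $\Delta\theta$ with these functions, we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm d\tau}\|\Delta v\|_m^2+cH
&\le C\big(\|\Delta\theta\|_m^2+\|\sigma\|_\infty^2\big),\\
\frac{\mathrm d}{\mathrm d\tau}\|\Delta\theta\|_m^2+c\|\Delta q\|^2
&\le C\big(\|q\|_\infty^2+n(s)^2H\big).
\end{align*}
Multiply by $\tau-s$ and integrate over $(s,t)$. Since $n^2\le b\le Cn$, we find
successively
\begin{align*}
(t-s)\|\Delta v(t)\|_m^2+\int_s^t(\tau-s)H\ud\tau&\le Cn(s)^2,\\
(t-s)\|\Delta\theta(t)\|_m^2+\int_s^t(\tau-s)\|\Delta q\|^2\ud\tau&\le Cb(s)^2.
\end{align*}
Now let $h\to0$ and use \eqref{eq:hardy} and \eqref{eq:qH1}. The pointwise
bounds follow for a.e.\ $t$, and then for every $t$ since $\sigma$ and $q$ are
continuous in $L^2$.
\end{proof}

We next construct the function by which $\theta$ will be divided. At time
$t\in[0,\infty]$, the Dirichlet Green's function of
$-k\partial_y(J^{-1}\partial_y)$ is
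\[
\Gamma_t(y,z)=\frac1{k\int J}
\int_0^{\min(y,z)}\!J\ \cdot\int_{\max(y,z)}^1\!J.
\]
It satisfies
\be\label{eq:green}
C^{-1}d(y)d(z)\le\Gamma_t(y,z)\le Cd(y),\qquad
|\partial_t\log\Gamma_t|\le3\|J_t/J\|_\infty.
\ee
Define
\[
G(y,t)=\lambda_1\int\Gamma_t(y,z)m(z)\varphi(z)\ud z.
\]
Then $-k(G_y/J)_y=\lambda_1m\varphi$ and $G(\cdot,\infty)=\varphi$. By
\eqref{eq:green} and \eqref{eq:decay}, we have $C^{-1}d\le G\le Cd$ and
$|\log(G/\varphi)|\le Ce^{-\varepsilon t}$. Therefore
\[
g(t):=\|G_t/G\|_\infty+a\|\sigma\|_\infty+\lambda_1\|\varphi/G-1\|_\infty
\in L^1(0,\infty),
\]
and
\be\label{eq:LG}
\cL G=(\lambda_1+\eta)mG\quad\mbox{with }|\eta(y,t)|\le g(t).
\ee
By \eqref{eq:L}, the quotient $w=\theta/G$ solves
\[
mG^2\big(w_t+(\lambda_1+\eta)w\big)-k\Big(\frac{G^2w_y}J\Big)_y=aJ\sigma^2G.
\]
The stress vanishes on the boundary fast enough for the source to be controlled
by the weight $mG^2$. Indeed, \eqref{eq:hardy} gives
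\be\label{eq:source}
0\le aJ\sigma^2\le C_3\|v_t\|_m^2\,mG.
\ee

\begin{lem}\label{lem:quotient}
For $t\ge s\ge0$,
\[
C^{-1}e^{-\lambda_1(t-s)}\inf_Iw(\cdot,s)\le w(\cdot,t)
\le C\Big(1+\sup_Iw(\cdot,s)\Big).
\]
\end{lem}

\begin{proof}
For the upper bound we may assume that $\sup_Iw(\cdot,s)<\infty$. Let
\begin{align*}
\beta_-(t)&=\inf_Iw(\cdot,s)\,\exp\Big(-\int_s^t(\lambda_1+g)\Big),\\
\beta_+(t)&=\Big(\sup_Iw(\cdot,s)+C_3\int_s^t\|v_t\|_m^2\Big)\exp\int_s^tg.
\end{align*}
By \eqref{eq:LG} and \eqref{eq:source},
$\cL(\beta_-G)\le\cL\theta\le\cL(\beta_+G)$. Lemma \ref{lem:comparison} gives
$\beta_-\le w\le\beta_+$. The claim follows from \eqref{eq:propagation} and the
integrability of $g$.
\end{proof}

The last ingredient is a Hopf lemma. For classical solutions and continuous
coefficients, see \cite{LWX,LY3}.

\begin{lem}\label{lem:hopf}
If $(v_0,\theta_0)\ne(0,0)$, then $\inf_Iw(\cdot,t_2)>0$ for every $t_2>0$.
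\end{lem}

\begin{proof}
Testing \eqref{eq:L} with $G$, we obtain
\[
\ddt\int m\theta G\ge-(\lambda_1+g)\int m\theta G+a\int J\sigma^2G.
\]
If $\theta(\cdot,t_2)\equiv0$, this forces $\theta=\sigma=0$, and hence $v_y=0$,
on $I\times[0,t_2]$. The data would then be zero. By continuity, there are thus
$y_0\in I$, $t_1\in(0,t_2)$ and $c_0>0$ such that $\theta(y_0,t)\ge c_0$ for
$t\in[t_1,t_2]$.

On $(y_0,1)\times(t_1,t_2)$, consider
\[
u=c_1(e^{K\xi}-1),\qquad\xi(y,t)=\int_y^1J\ud z-M(t_2-t),
\]
where $M$ is so large that $\xi(\cdot,t_1)\le0$. The function
$\xi_t=v(1,t)-v(y,t)+M$ is bounded, and so is $\sigma$ by Lemma
\ref{lem:smoothing}. On $\{u>0\}$ we therefore have
\[
\cL u\le c_1e^{K\xi}\big(CK+C-kK^2J\big)\le0
\]
if $K$ is large. Next choose $c_1>0$ so small that $u\le c_0$. Then $u\le\theta$
on the parabolic boundary, and $\{u>\theta\}\subset\{u>0\}$. Lemma
\ref{lem:comparison}, applied to $u-\theta$, gives
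\[
\theta(y,t_2)\ge c_1K\int_y^1J\ge c(1-y)\quad\mbox{for }y\ge y_0.
\]
The interval $(0,y_0)$ is treated symmetrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
By Lemma \ref{lem:smoothing}, for $t\ge\delta$ the functions $\sigma$ and
$J_t=J\sigma+m\theta$ are bounded, and $q$ is bounded in $H^1$ and
$\frac12$-H\"older continuous in $t$ with values in $L^2$. By the inequality
$\|u\|_\infty^2\le C\|u\|\|u\|_{H^1}$, $q$ is H\"older continuous, with exponent
$\frac12$ in $y$ and $\frac14$ in $t$. Since $\theta_y=Jq$ is bounded, the upper
bound in \eqref{eq:twosided} holds. The lower bound follows from Lemma
\ref{lem:hopf} with $t_2=\delta$ and Lemma \ref{lem:quotient} with $s=\delta$.
The last assertion is Lemma \ref{lem:quotient} with $s=0$.
\end{proof}

\section{Asymptotic profiles and proof of the main theorems}\label{sec:proof}

Consider the spaces $\cV_1=\{u\in H^1:\int mu=0\}$ and $\cV_2=H_0^1$, with the
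norm $\|u_y\|$. Let $\mathcal H_i$ be the closure of $\cV_i$ in $L^2(m\ud y)$.
Define $\cA_i:\cV_i\to\cV_i'$ by
\[
\langle\cA_1u,\chi\rangle=\int\frac{u_y\chi_y}{J_\infty},\qquad
\langle\cA_2u,\chi\rangle=k\int\frac{u_y\chi_y}{J_\infty}.
\]
The embeddings $\cV_i\subset\mathcal H_i$ are compact. Hence each problem
$\cA_iu=\nu mu$ has a discrete positive spectrum and a complete orthogonal
system of eigenfunctions. The first eigenvalue $\lambda_1$ of $\cA_2$ is simple.
For a function $F$ of $t$ with values in a normed space, put
\[
\rate(F)=\sup\{\beta:e^{\beta t}\|F(t)\|\in L^2(0,\infty)\}.
\]
Rates of solutions are measured in $\cV_i$, and rates of sources in $\cV_i'$. We
need a standard expansion.

\begin{lem}\label{lem:spectral}
Let $u\in C([0,\infty);\cV_i)$ solve $mu_t+\cA_iu=F$. Suppose that
$0<\beta<\rate(F)$ and that $\beta$ is not an eigenvalue. Then
\[
u=\sum_{\nu<\beta}e^{-\nu t}u_\nu+\tilde u,\qquad
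e^{\beta t}\tilde u\in L^\infty(0,\infty;\mathcal H_i)\cap L^2(0,\infty;\cV_i),
\]
where $\nu$ runs over eigenvalues and $\cA_iu_\nu=\nu mu_\nu$.
\end{lem}

\begin{proof}
The component of $u$ along an eigenfunction with eigenvalue $\nu<\beta$ solves a
scalar equation $c'+\nu c=F_\nu$. Thus
$c=c_\infty e^{-\nu t}-\int_t^\infty e^{\nu(s-t)}F_\nu(s)\ud s$. After
multiplication by $e^{\beta t}$, the last term lies in $L^2\cap L^\infty$ by
Young's convolution inequality. On the closed span of the remaining
eigenfunctions, $\cA_i-\beta m$ is coercive. There the claim is the energy
estimate for $e^{\beta t}u$.
\end{proof}

\begin{thm}\label{thm:profile}
If $(v_0,\theta_0)\ne(0,0)$, then \eqref{eq:relative} holds for some
$\lambda\in(0,\lambda_1]$, $\ell\in\{0,1\}$ and $\Theta$ with
$C^{-1}d\le\Theta\le Cd$.
\end{thm}

\begin{proof}
Step 1. Let $p_1=\rate(v)$ and $p_2=\rate(\theta)$. Both are positive by
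\eqref{eq:decay}, and $p_2\le\lambda_1$ by \eqref{eq:twosided}. By
\eqref{eq:propagation},
\be\label{eq:average}
n(t)^2\le C\int_{t-1}^tn^2\quad\mbox{for }t\ge1.
\ee
In particular, $n=O(e^{-\beta t})$ for every $\beta<\min\{p_1,p_2\}$. We have
$mv_t+\cA_1v=F_1$ and $m\theta_t+\cA_2\theta=F_2$, where
\begin{align*}
\langle F_1,\chi\rangle
&=\int\Big(\frac1{J_\infty}-\frac1J\Big)v_y\chi_y+\int\frac{m\theta}J\chi_y,\\
\langle F_2,\chi\rangle
&=k\int\Big(\frac1{J_\infty}-\frac1J\Big)\theta_y\chi_y+a\int\sigma v_y\chi.
\end{align*}
Since $\|\sigma v_y\|_1\le Cn^2$,
\be\label{eq:rates}
\rate(F_1)\ge\min\{p_1+\varepsilon,p_2\},\qquad
\rate(F_2)\ge\min\{p_2+\varepsilon,2p_1,2p_2\}.
\ee
If $p_2<\min\{\lambda_1,2p_1\}$, then Lemma \ref{lem:spectral} with $\beta$
slightly larger than $p_2$ would give $\rate(\theta)\ge\beta$, a contradiction.
Hence
\be\label{eq:p2}
p_2\ge\min\{\lambda_1,2p_1\}.
\ee

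\medskip

Step 2. We find $\omega(t)=t^\ell e^{-\lambda t}$ and $\Theta\in H_0^1$,
comparable to $d$, such that as $t\to\infty$,
\be\label{eq:weak}
\Big\|\frac\theta\omega-\Theta\Big\|_m\to0,\qquad
\int_{t-2}^{t-1}\|\theta_y\|^2=O(\omega(t)^2),\qquad n^2=O(\omega).
\ee

Suppose first that $2p_1>\lambda_1$. Then $p_2=\lambda_1$,
$\rate(F_2)>\lambda_1$ and $n^2=O(e^{-\lambda_1t})$. Lemma \ref{lem:spectral}
with $\beta$ slightly larger than $\lambda_1$ gives
$\theta=ce^{-\lambda_1t}\varphi+\tilde\theta$, and $c>0$ by
\eqref{eq:twosided}. Thus \eqref{eq:weak} holds with $\omega=e^{-\lambda_1t}$
and $\Theta=c\varphi$.

Suppose next that $2p_1\le\lambda_1$, and write $\nu=p_1$. Then $p_2\ge2\nu$ by
\eqref{eq:p2}, and $\rate(F_1)>\nu$ by \eqref{eq:rates}. Apply Lemma
\ref{lem:spectral} to $v$, with $\beta$ slightly larger than $\nu$. By the
definition of $p_1$, the number $\nu$ is an eigenvalue of $\cA_1$, and
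\[
v=e^{-\nu t}\psi+\tilde v,\qquad\cA_1\psi=\nu m\psi,\qquad\psi\ne0,\qquad
\rate(\tilde v)>\nu.
\]
It follows from \eqref{eq:average} that $n=O(e^{-\nu t})$. The function
$f=a\psi_y^2/J_\infty\in L^1$ is nonnegative and not identically zero. As
$\sigma v_y=(v_y^2-m\theta v_y)/J$, we have
\[
\|a\sigma v_y-e^{-2\nu t}f\|_1
\le Ce^{-\nu t}\big(\|\tilde v_y\|+\|\theta_y\|+e^{-(\nu+\varepsilon)t}\big).
\]
Consequently,
\[
m\theta_t+\cA_2\theta=e^{-2\nu t}f+\tilde F,\qquad\rate(\tilde F)>2\nu.
\]

If $2\nu<\lambda_1$, let $\Theta\in H_0^1$ solve $\cA_2\Theta-2\nu m\Theta=f$.
Testing with $\Theta^-$ shows that $\Theta\ge0$. Since
$\Theta=\int\Gamma_\infty(\cdot,z)(2\nu m\Theta+f)\ud z$, it is comparable to
$d$ by \eqref{eq:green}. Lemma \ref{lem:spectral}, applied to
$\theta-e^{-2\nu t}\Theta$ with $\beta$ slightly larger than $2\nu$, gives
\eqref{eq:weak} with $\omega=e^{-2\nu t}$.

If $2\nu=\lambda_1$, let $c=\int f\varphi/\int m\varphi^2>0$. By the Fredholm
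alternative, there is $\Theta_1\in H_0^1$ with
$\cA_2\Theta_1-\lambda_1m\Theta_1=f-cm\varphi$. Lemma \ref{lem:spectral},
applied to $\theta-e^{-\lambda_1t}(ct\varphi+\Theta_1)$ with $\beta$ slightly
larger than $\lambda_1$, gives \eqref{eq:weak} with $\omega=te^{-\lambda_1t}$
and $\Theta=c\varphi$.

\medskip

Step 3. By \eqref{eq:weak}, for every large $t$ there is $s\in[t-2,t-1]$ with
$b(s)\le C\omega(t)$. Lemma \ref{lem:smoothing} then yields
$\|q(t)\|_{H^1}\le C\omega(t)$. Hence every sequence $t_j\to\infty$ has a
subsequence along which $q/\omega$ converges uniformly, and
$\theta_y/\omega=Jq/\omega$ converges in $L^\infty$. By \eqref{eq:weak}, the
limit of the latter is $\Theta_y$. Therefore
$\|\theta_y/\omega-\Theta_y\|_\infty\to0$. Since $\theta$ and $\Theta$ vanish on
$\partial I$, we conclude that $|\theta/\omega-\Theta|\le o(1)\,d$, which is
\eqref{eq:relative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
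Existence, uniqueness and the estimates follow from Proposition
\ref{prop:local} and Theorem \ref{thm:uniform}, because $v(\cdot,t)$ and
$\theta(\cdot,t)$ each have a zero in $\overline I$. The bound for the length
follows from \eqref{eq:LX} and Lemma \ref{lem:length}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
The limit \eqref{eq:relative} is Theorem \ref{thm:profile}. Up to an additive
constant,
\[
S=\log\frac\theta d+a\log J-a\log\frac m{d^\alpha}+(1-a\alpha)\log d.
\]
The second and third terms are bounded on $I\times[0,\infty)$. By Theorem
\ref{thm:boundary}, the first term is bounded on $I\times[\delta,T]$. Hence $S$
is bounded there if $a\alpha=1$, while $S(\cdot,t)$ is unbounded for every $t>0$
if $a\alpha\ne1$.

Let $a\alpha=1$. If $S(\cdot,0)$ is bounded, then $\theta_0/d$ lies between two
positive constants, and Theorem \ref{thm:boundary} bounds $S$ on
$I\times[0,T]$. By \eqref{eq:relative}, $S+\lambda t-\ell\log t$ converges
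uniformly to the bounded function $\log(\Theta J_\infty^am^{-a})$.

Finally, suppose that $m/d^\alpha$ is H\"older continuous, so that $m$ is as
well. In the variable $y$, $B$ is uniformly Lipschitz and $\theta$ is uniformly
$\frac12$-H\"older continuous. Thus $J$ is H\"older continuous in $y$ on
$\overline I\times[0,T]$ by \eqref{eq:rep}. It is Lipschitz in $t$ for
$t\ge\delta$ by Theorem \ref{thm:boundary}. Therefore $\theta_y=Jq$ is H\"older
continuous on $\overline I\times[\delta,T]$. The formula
\[
\frac{\theta(y,t)}y=\int_0^1\theta_y(sy,t)\ud s
\]
and its analogue at $y=1$ show that $\theta/d$ is H\"older continuous there, and
then so is $S$.
\end{proof}

\end{document}
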